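# Size-independent bond dimension for dissipative vibronic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport in molecular aggregates is commonly modeled by one excitation on a network of $N$ sites, each coupled to $Q$ damped vibrational modes. Dissipation-assisted matrix product factorization (DAMPF) stores the state of such a network as matrix product operators. Its efficiency rests on the numerical observation that damping keeps their bond dimension small. In this work we determine how large the bond dimension has to be. On a finite-range lattice of any dimension, at any fixed coupling strength, temperature and nonzero damping, bond dimension $\varepsilon^{-o(1)}$ gives the full vibronic state to trace-norm error $\varepsilon$, independently of $N$, $Q$ and the time $t$. The proof yields a deterministic algorithm with guaranteed error and cost $(N^2t+Q)(t/\varepsilon)^{o(1)}$. For fixed $Q$, the worst-case bond dimension is $e^{\Theta(k_\varepsilon)}$ on lattices and $N^{\Theta(k_\varepsilon)}$ on arbitrary networks, where $k_\varepsilon=\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$. The second bound is superpolynomial for every ordering of the modes. We show that electronic observables of an arbitrary network can nevertheless be estimated at cost $O((N^3+Q)t^2/\varepsilon^2)$.

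---

*Introduction*—Excitons and charges in pigment-protein complexes and organic semiconductors move through extended networks of molecules, each with its own vibrational modes. Electronic couplings, vibronic couplings and vibrational frequencies are often of similar size, so perturbation theory fails. A standard model represents the environment of each molecule by oscillators under Lindblad damping. It reproduces the electronic dynamics in a continuous Gaussian bath whenever the two bath correlation functions agree [1].

For this model Somoza *et al.* introduced DAMPF [2–4], which stores one matrix product operator (MPO) per electronic matrix element. They observed that damping lowers the bond dimension $\chi$ needed for convergence. At fixed $\chi$ they reported a serial cost $O(N^5)$, or about $N^{3.5}$ when small terms are dropped. Their error estimate is computed during the run, for one time step, in the Frobenius norm. This norm controls general observables only up to a factor exponential in the number of modes. How $\chi$ must grow with size, time and accuracy was left open.

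Other methods leave the same question open. The hierarchical equations of motion [5] need a number of auxiliary operators that grows combinatorially with the number of modes. Multiset tensor networks [6] and the adaptive hierarchy of pure states [7] reach large aggregates, and the latter shows size-invariant cost numerically. To our knowledge, neither has an a priori bound on its basis size. Rigorous truncation bounds for undamped bosons grow with time [8]. Polynomial bounds for time-domain tensor networks concern a system of fixed dimension [9]. Random phases can merge many baths into a few, with an error constant that is independent of size but depends on time [10]. The closest rigorous result is a time-uniform bound of $O(k_\varepsilon)$ on the number of excitations in a gapped bath of a fixed impurity [11]. A bound on this number alone leaves about $(NQ)^{O(k_\varepsilon)}$ states. In this work we also control where the phonons are, which removes the dependence on system size, and we prove matching lower bounds. All proofs are in the supplemental material (SM).

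*Model*—With $P_n=|n\rangle\langle n|$, the Hamiltonian in the single-excitation manifold is

$$H=H_e+\sum_{n,q}\left[\omega_q a_{nq}^\dagger a_{nq}+g_qP_n(a_{nq}+a_{nq}^\dagger)\right],\qquad H_e=\sum_n\Omega_nP_n+\sum_{m\ne n}J_{mn}|m\rangle\langle n| .\tag{1}$$

Here $g_q=\omega_q\sqrt{s_q}$, with Huang-Rhys factor $s_q$. The state obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_{n,q}2\gamma_q\left((\bar n_q+1)\mathcal D[a_{nq}]+\bar n_q\mathcal D[a_{nq}^\dagger]\right)\rho,\tag{2}$$

where $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. Initially the electronic state $\rho_e(0)$ is arbitrary, and the modes are uncorrelated and thermal with occupations $\bar n_q$. The environment enters our bounds through

$$\gamma=\min_q\gamma_q>0,\qquad W=\max_q|\gamma_q+i\omega_q|,\qquad g^2=\sum_qg_q^2(2\bar n_q+1),\qquad \lambda=\frac{4g^2}{\gamma^2}.\tag{3}$$

We measure energies in units of $\gamma$. Implied constants, and the threshold $\varepsilon_0$ below which our statements hold, may depend on $g$, $W$ and the constants named in each hypothesis. They never depend on $N$, $Q$, $t$ or $\rho_e(0)$. Costs count arithmetic operations.

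*MPO representation*—DAMPF approximates $\rho(t)$ by

$$\tilde\rho=\sum_{m,n}|m\rangle\langle n|\otimes\mathcal O_{m,n},\tag{4}$$

where each $\mathcal O_{m,n}$ is an MPO for a chosen ordering of the modes. Let $\chi(\varepsilon,t)$ be the least bond dimension that allows $\|\rho(t)-\tilde\rho\|_1\le\varepsilon$, with no restriction on the number of levels per mode. Put $Q_\varepsilon=2+\min\{Q,\ln k_\varepsilon\}$, and let $|m-n|$ be the $\ell_1$ distance on $\mathbb Z^D$.

**Theorem 1.** *The following bounds hold for all $t\ge0$, all site energies and every ordering of the modes.*

*(a) Suppose that the sites lie in $\mathbb Z^D$, $J_{mn}=0$ for $|m-n|>r$, and $\sum_m|J_{mn}|\le J$. Then*
$$\chi\le Q_\varepsilon^{\,O(k_\varepsilon)}=\varepsilon^{-o(1)}.$$

*(b) Suppose that the sites lie in $\mathbb Z^D$ and $|J_{mn}|\le J|m-n|^{-p}$ with $p>D$. Then $\chi\le\varepsilon^{-O(1)}$.*

*(c) For arbitrary $H_e$, $\chi\le(NQ_\varepsilon)^{O(k_\varepsilon)}$.*

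Part (b) covers dipolar couplings in chains and films. The theorem also holds for tree tensor networks and for time-dependent $H_e$.

The reason is that the excitation carries a localized phonon cloud. Thermofield doubling [12] and a chain transformation [13] replace the modes of site $x$ by $2Q$ modes $b_{xj}$ that start in the vacuum. Only $j=0$ couples to the excitation. A configuration $(n,\nu)$ consists of the excitation site $n$ and a multiset $\nu$ of $k$ phonons $(x_i,j_i)$.

Choose a metric $d$ on the sites and numbers $0\le c_1\le c_2\le\cdots$ such that

$$\sum_{m\ne n}|J_{nm}|\sinh\big(c_k\,d(n,m)\big)\le\frac{\gamma k}{4}\qquad\text{for all }n,k.\tag{5}$$

With $\sinh\eta=\gamma/8W$, assign to each configuration the cost

$$\varphi(n,\nu)=\eta\sum_{i=1}^kj_i+\min\sum_{i=1}^kc_i\,d(x_i,x_{i+1}),\qquad x_{k+1}=n,\tag{6}$$

where the minimum is over the orderings of the phonons. The second term prices the cheapest history that emits the phonons and ends at $n$. Travel becomes more expensive after each emission, because more phonons must survive the trip.

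**Lemma 1.** *At all times, the probabilities of the configurations satisfy*

$$\sum_{n}\sum_{|\nu|=k}e^{2\varphi(n,\nu)}\Pr\nolimits_t(n,\nu)\le\frac{\lambda^k}{k!}.\tag{7}$$

This is an exponential-weight estimate in the manner of Combes, Thomas and Agmon [14]. We apply it to factorial moments, which avoids any weak-coupling condition.

*Dynamics*—Let $\Pi$ project onto the configurations with $|\nu|\le K$ and $\varphi\le R$, where

$$K=\lceil3k_\varepsilon\rceil,\qquad R=\tfrac12\lambda+\tfrac12\ln(8/\varepsilon^2).\tag{8}$$

This basis is a weighted relative of the variational polaron basis of Bonča, Trugman and Batistić [15]. It is closed under removal of a phonon. The projected equation $\dot\varrho_\Pi=\Pi\mathcal L(\varrho_\Pi)\Pi$ for the doubled system is therefore again of Lindblad form. For bounded $H_e$, its solution differs from the exact doubled state $\varrho$ by

$$\|\varrho_\Pi(t)-\varrho(t)\|_1\le(1+\Gamma t)\,\varepsilon,\qquad\Gamma=O(\gamma K).\tag{9}$$

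This bound is known before the run and controls all bounded electronic and vibrational observables.

*Scaling of computational resources*—Solving the projected equation gives the following guarantee.

**Theorem 2.** *Assume the hypotheses of Theorem 1(a), $|\Omega_n|\le\Omega$ and $\gamma t\ge1$. A deterministic algorithm computes the full vibronic state throughout $[0,t]$, with trace-norm error at most $\varepsilon$, at cost*

$$(N^2\gamma t+Q)\,(\gamma t/\varepsilon)^{o(1)}.\tag{10}$$

The state is returned in the basis above, and $\rho_e$ follows by a partial trace. Writing down $\rho_e$ once per unit time already takes $N^2\gamma t$ operations. For this output, Eq. (10) is optimal up to the subpolynomial factor. Unlike the $O(N^5)$ estimate at fixed $\chi$, it includes the growth of the representation needed to reach the stated accuracy.

*Results*—We now give explicit networks for which Theorem 1 is sharp.

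**Theorem 3.** *Fix $t_0>0$, nonzero couplings $J_0$ and $g_q$, any frequencies and damping rates, and zero temperature. There is a $c>0$ such that each bound below holds at some $t\le t_0$, for an initially localized excitation. The bounds remain true if the error is measured in the Frobenius norm.*

*(a) Take a square lattice of side at least $k_\varepsilon$, with coupling $J_0$ to the eight surrounding sites, $Q=1$, and modes ordered row by row. Then $\chi\ge e^{ck_\varepsilon}$. The same holds for a nearest-neighbor chain of length at least $k_\varepsilon$ with $Q=2$, if the first modes of all sites precede the second modes, as in the SM of Ref. [2].*

*(b) Let $N\ge1/\varepsilon$ be a power of two and $Q=1$. Let $H_e=J_0N^{-1/2}\mathsf s$, where $\mathsf s$ is the $\pm1$ Walsh-Hadamard matrix. Then $\chi\ge N^{ck_\varepsilon}$ for every ordering of the modes.*

For fixed $Q$, these bounds match Theorem 1(a) and (c) up to the constant in the exponent. In (b), $\|H_e\|=|J_0|$ is bounded, yet accuracy $1/N$ requires $\chi\ge N^{c\ln N/\ln\ln N}$. Damping alone therefore does not make DAMPF polynomial, whatever compression scheme is used.

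This obstruction concerns the full state. If only $\rho_e$ is wanted, it can be avoided by a random matrix product along the time axis.

**Theorem 4.** *For arbitrary $H_e$, a random matrix $\hat\rho$ with $\mathbb E\hat\rho=\rho_e(t)$ can be generated at expected cost*

$$e^{O(1+\lambda)}(N^3+Q)(1+\gamma t)^2\tag{11}$$

*after one diagonalization of $H_e$. It satisfies $\mathbb E\|\hat\rho\|_F^2\le2$, and $\mathbb E|\mathrm{Tr}\,O\hat\rho|^2\le2$ whenever $\|O\|\le1$. The implied constant is absolute.*

Averaging $\lceil2/\varepsilon^2\rceil$ copies gives root-mean-square error at most $\varepsilon$. The exponents of $N$, $t$ and $1/\varepsilon$ do not depend on the coupling. The construction recombines independent samples, an idea taken from multilevel blocking [16] and product-form estimators [17]. Its random signs play the role of the random phases in Ref. [10].

*Conclusions*—On finite-range lattices, damping makes the bond dimension of DAMPF independent of size and time, and subpolynomial in the accuracy. On dense networks it does not, although the electronic dynamics remains computable in polynomial time.

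These are asymptotic statements, and we report no simulations. The constants deteriorate as $\gamma\to0$. For the underdamped chains of Ref. [2], $\lambda$ is of order $10^5$, so our bounds do not explain the value $\chi=12$ found there. Theorem 2 concerns the projected dynamics and does not prove convergence of the original singular-value truncation. Sharper constants for weakly damped modes and the optimality of Theorem 1(b) remain open.

## Supplemental Material

### Model

Give each mode $a$ a partner $\tilde a$, and define

$$\beta=\sqrt{\bar n+1}\,a-\sqrt{\bar n}\,\tilde a^\dagger,\qquad\tilde\beta=\sqrt{\bar n+1}\,\tilde a-\sqrt{\bar n}\,a^\dagger .$$

The vacuum of $\beta,\tilde\beta$ reduces to the thermal state of $a$. Moreover,

$$a+a^\dagger=\sqrt{\bar n+1}(\beta+\beta^\dagger)+\sqrt{\bar n}(\tilde\beta+\tilde\beta^\dagger),\qquad\beta^\dagger\beta-\tilde\beta^\dagger\tilde\beta=a^\dagger a-\tilde a^\dagger\tilde a .$$

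Write the adjoint dissipator as $\mathcal D^\dagger[L]X=\frac12(L^\dagger[X,L]+[L^\dagger,X]L)$. If $X$ does not act on the partner, the terms containing $\tilde a$ cancel in

$$(\mathcal D^\dagger[\beta]+\mathcal D^\dagger[\tilde\beta])X=\big((\bar n+1)\mathcal D^\dagger[a]+\bar n\mathcal D^\dagger[a^\dagger]\big)X .$$

Hence $\rho$ is the partial trace, over the partners, of the state $\varrho$ of a zero-temperature model. Each site of this model has $2Q$ modes, drift matrix $A=\mathrm{diag}(\gamma_q\pm i\omega_q)$, and a coupling vector of norm $g$.

Apply the Arnoldi process to $A$, starting from the coupling vector and restarting if it terminates early. In the resulting modes $b_{xj}$, $0\le j<2Q$, the generator is

$$\mathcal L\varrho=-i(G\varrho-\varrho G^\dagger)+\sum_{x,j,j'}(A+A^\dagger)_{j'j}\,b_{xj}\varrho\,b_{xj'}^\dagger,$$

$$G=H_e+g\sum_xP_x(b_{x0}+b_{x0}^\dagger)-i\sum_{x,j,j'}A_{jj'}b_{xj}^\dagger b_{xj'}.\tag{S1}$$

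Here $A_{jj'}=0$ for $j>j'+1$, $\|A\|\le W$, and $\mathrm{Re}A:=(A+A^\dagger)/2\ge\gamma$.

Define $A'_{jj'}=e^{\eta(j-j')}A_{jj'}$. Then $A'=A\circ E+2\sinh\eta\,A_{\rm sub}$, where $\circ$ is the entrywise product, $E_{jj'}=e^{-\eta|j-j'|}$, and $A_{\rm sub}$ is the subdiagonal of $A$. The matrix $E$ is positive semidefinite with unit diagonal, so the Schur product theorem gives $\mathrm{Re}(A\circ E)\ge\gamma$. Since $\|A_{\rm sub}\|\le W$,

$$\mathrm{Re}A'\ge3\gamma/4.\tag{S2}$$

### Error bound

We prove Lemma 1. The cost (6) has three properties.

1. *Deleting a phonon does not increase $\varphi$.* Delete it from an optimal ordering. If it is the first, its leg disappears. Otherwise its two legs merge into one, which costs no more by the triangle inequality and $c_{i-1}\le c_i$. All later legs receive smaller or equal coefficients.
2. *Adding the phonon $(n,0)$ leaves $\varphi(n,\cdot)$ unchanged.* It can be placed last at no cost, and property 1 gives the reverse inequality.
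3. *For $k$ phonons, $|\varphi(n,\nu)-\varphi(m,\nu)|\le c_kd(n,m)$.* Only the last leg changes.

For an ordered tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of modes, put $B_\alpha=b_{\alpha_1}\cdots b_{\alpha_k}$. Define the Hilbert-Schmidt vectors and moments

$$v_{n\alpha}=(\langle n|\otimes B_\alpha)\varrho^{1/2},\qquad u_{n\alpha}=e^{\varphi(n,\alpha)}v_{n\alpha},\qquad\mu_k=\sum_{n,\alpha}\|u_{n\alpha}\|^2 .$$

The coupling is linear with bounded coefficients, so these moments are finite and differentiable for finite $N$ and $Q$.

The zero-temperature dissipator obeys the product rule on normally ordered monomials, and $P_n$ commutes with the vibronic coupling. The Heisenberg equation for $B_\alpha^\dagger P_nB_\alpha$ therefore gives

$$\frac{d}{dt}\|v_{n\alpha}\|^2=2\,\mathrm{Re}\Big\langle v_{n\alpha},\,-i\sum_{m\ne n}J_{nm}v_{m\alpha}-\sum_{i=1}^k(A^{(i)}v)_{n\alpha}-ig\sum_{i=1}^k\delta_{\alpha_i,(n,0)}\,v_{n,\alpha\setminus i}\Big\rangle .\tag{S3}$$

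Here $A^{(i)}$ acts on the index $j_i$, and $\alpha\setminus i$ omits the $i$th entry. Multiply by $e^{2\varphi(n,\alpha)}$ and sum over $n$ and $\alpha$. We bound the three terms in turn.

*Hopping.* The quantity $\mathrm{Im}(J_{nm}\langle u_{n\alpha},u_{m\alpha}\rangle)$ is antisymmetric in $n,m$. The first term thus equals

$$2\sum_{n,m,\alpha}\sinh\big(\varphi(n,\alpha)-\varphi(m,\alpha)\big)\,\mathrm{Im}\big(J_{nm}\langle u_{n\alpha},u_{m\alpha}\rangle\big).$$

By property 3, Eq. (5) and $2\|u\|\|u'\|\le\|u\|^2+\|u'\|^2$, it is at most $\frac12\gamma k\mu_k$.

*Damping.* The weights turn $A$ into $A'$. By Eq. (S2), the second term is at most $-\frac32\gamma k\mu_k$.

*Emission.* By property 2, both vectors in the third term carry the same weight. The Cauchy-Schwarz inequality bounds it by $2gk\sqrt{\mu_k\mu_{k-1}}$.

Together these give

$$\dot\mu_k\le-\gamma k\mu_k+2gk\sqrt{\mu_k\mu_{k-1}}\le-\tfrac12\gamma k\,(\mu_k-\lambda\mu_{k-1}).$$

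Since $\mu_0=1$ and $\mu_k(0)=0$ for $k\ge1$, induction gives $\mu_k(t)\le\lambda^k$ for all $t$.

Each $B_\alpha^\dagger B_\alpha$ is nonnegative and diagonal in the Fock basis. If $|\nu|=k$, summing $\langle\nu|B_\alpha^\dagger B_\alpha|\nu\rangle$ over the distinct orderings $\alpha$ of $\nu$ gives $k!$. The left side of Eq. (7) is therefore at most $\mu_k/k!$. ∎

With the cutoffs (8), $\ln K!=(3+o(1))\ln(1/\varepsilon)$. For $\varepsilon\le\varepsilon_0$, Lemma 1 yields

$$\mathrm{Tr}\,(1-\Pi)\varrho\le\sum_{k>K}\frac{\lambda^k}{k!}+e^{\lambda-2R}\le\frac{\varepsilon^2}{4}.$$

Consequently, at all times,

$$\|\varrho-\Pi\varrho\Pi\|_1\le2\sqrt{\mathrm{Tr}\,(1-\Pi)\varrho}\le\varepsilon.\tag{S4}$$

### Bond dimension

We prove Theorem 1. Let $\mathcal S_n$ be the set of phonon multisets retained when the excitation is at $n$.

*Counting.* Each retained multiset has an ordering of cost at most $R$. For any $\theta>0$, bound the indicator of this condition by $e^{\theta(R-\text{cost})}$. Summing over ordered tuples, starting with $x_1$, gives

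$$|\mathcal S_n|\le B:=(K+1)\,e^{\theta R}\,y^K\prod_{i=1}^Kz(\theta c_i),\tag{S5}$$

where

$$y=\sum_{j<2Q}e^{-\theta\eta j}\le\min\Big\{2Q,\,1+\frac1{\theta\eta}\Big\},\qquad z(c)=\max_x\sum_{x'}e^{-c\,d(x,x')}.$$

*From counting to rank.* Split the original modes into a left and a right group, keeping each partner with its mode. Every $b_{xj}^\dagger$ is then a sum $L_{xj}^\dagger+R_{xj}^\dagger$ of left and right creation operators.

Expand a Fock state $|\nu\rangle$ with $\nu\in\mathcal S_m$ accordingly. Its left factors are monomials in the $L^\dagger_{xj}$ applied to the vacuum, indexed by submultisets of $\nu$. By property 1 these submultisets lie in $\mathcal S_m$. All left factors thus belong to one space of dimension at most $B$.

It follows that $\langle m|\Pi\varrho\Pi|n\rangle$ has operator Schmidt rank at most $B^2$ across every bipartition. Tracing out the partners increases neither this rank nor the error (S4). An operator of rank at most $B^2$ across every bond of a chain or tree has a representation with that bond dimension. Hence $\chi\le B^2$, and it remains to estimate $B$.

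*(a)* Take $d(m,n)=|m-n|$ and $c_k=r^{-1}\mathrm{arsinh}(\gamma k/4J)$, which satisfy Eq. (5). Then $z(c)\le(1+2/c)^D$. Choose $\theta=1/\ln K$, so that $\theta R=O(k_\varepsilon)$ and $y=O(Q_\varepsilon)$.

For $i\ge\sqrt K$, the number $\theta c_i$ is bounded below by a positive constant, so $z(\theta c_i)=O(1)$. Each of the other at most $\sqrt K$ factors is $O(\ln^DK)$. The product in Eq. (S5) is $e^{O(K)}$, and $B=Q_\varepsilon^{O(k_\varepsilon)}$. Since $\ln Q_\varepsilon=o(\ln\ln(1/\varepsilon))$ uniformly in $Q$, this is $\varepsilon^{-o(1)}$.

*(b)* Take $d(m,n)=\ln(1+|m-n|)$ and constant $c_k=c$. The sum

$$\sum_{x\ne0}J|x|^{-p}\sinh\big(c\ln(1+|x|)\big)$$

is finite for $c<p-D$ and tends to zero with $c$. So Eq. (5) holds for some $c>0$. With $\theta=(D+1)/c$, both $y$ and $z(\theta c)$ are $O(1)$, and $B=\varepsilon^{-O(1)}$.

*(c)* Take $c_k=0$ and $\theta=1/\ln K$. Then $z=N$ and $B=(NQ_\varepsilon)^{O(k_\varepsilon)}$. ∎

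### Dynamics

We prove Eq. (9) and Theorem 2. Property 1 gives $L\Pi=\Pi L\Pi$ for every jump operator $L$. Thus $\mathcal L_\Pi=\Pi\mathcal L(\cdot)\Pi$, restricted to the retained space, is a Lindblad generator, and its propagator contracts the trace norm.

We have $\|\Pi G\|\le\Omega+J+2g\sqrt{K+1}+WK$. The projected jump term is completely positive and involves at most $K+1$ phonons, so its norm is at most $2W(K+1)$. The map $X\mapsto\Pi\mathcal L(X)\Pi$ therefore has induced trace norm at most some $\Gamma=O(\gamma K)$. Now

$$\frac{d}{dt}\Pi\varrho\Pi=\mathcal L_\Pi(\Pi\varrho\Pi)+\Pi\,\mathcal L(\varrho-\Pi\varrho\Pi)\,\Pi ,$$

and the initial state lies in the retained space. Duhamel's formula and Eq. (S4) give Eq. (9).

For Theorem 2, construct $\Pi$ for the accuracy $\varepsilon'=(\varepsilon/\gamma t)^2$. Then $(1+\Gamma t)\varepsilon'\le\varepsilon/2$ for $\varepsilon\le\varepsilon_0$, and $B=(\gamma t/\varepsilon)^{o(1)}$. The algorithm has three steps.

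1. Compute $A_{jj'}$ for $j,j'\le R/\eta$. This takes $O(QR^2)$ operations.
2. List the sets $\mathcal S_n$ by a depth-first search backwards from $n$ over the tuples counted in Eq. (S5), and build $\Pi G\Pi$. This takes $N\,\mathrm{poly}(B,R)$ operations.
3. Propagate with time step $1/\Gamma$, using a Taylor polynomial of degree $O(\ln(\Gamma t/\varepsilon))$. By contractivity, the accumulated error of this step is at most $\varepsilon/2$. The same polynomials give the state between grid points.

The density matrix has at most $N^2B^2$ entries. Because the hopping has finite range, $\mathcal L_\Pi$ connects each entry to $O(B+K^2)$ others. Multiplying by the number of steps and the polynomial degree gives Eq. (10). ∎

### Lower bounds

We prove Theorem 3, working with the original modes at zero temperature. Let $\psi_0$ be the state with the excitation at $n_0$ and no phonons.

The *level* of a configuration $(n,\nu)$ is $|\nu|$ plus the length of the shortest walk from $n_0$ to $n$ that visits every occupied site. A hop or an emission raises the level by at most one. Removing a phonon never raises it.

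Fix a cut of the modes and place the electronic index on its left. Let $F=F_e\otimes F_L\otimes F_R$ project onto a set of configurations whose levels are all at least $\ell\ge2$. Put $f=\mathrm{rank}\,F_e$ and $\psi=FH^\ell\psi_0$.

**Lemma 2.** *Let $\|H_e\|=O(1)$. Suppose that $|\psi\rangle\langle\psi|$ has Frobenius distance at least $\ell^{-C\ell}$ from every operator of operator Schmidt rank less than $\chi_*$. Then there is a constant $C'$ with the following property. If $\varepsilon\le\ell^{-C'\ell}$, then at some $t\le t_0$ every approximation (4) with Frobenius error at most $\varepsilon$ has*
$$\chi\ge\frac{\chi_*}{C'f^2\,\ell\ln\ell}.$$

*Proof.* Let $\rho_j=\mathcal L^j\rho(0)/j!$. On operators with at most $j$ phonons on either side, $\mathcal L$ has norm at most $C_1(j+1)$ and adds at most one phonon. Hence $\|\rho_j\|_1\le C_1^j$. By contractivity, the Taylor polynomial of degree $P$ approximates $\rho(t)$ within $(C_1t)^{P+1}$.

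Each factor of $\mathcal L$ raises the sum of the ket and bra levels by at most one, and the dissipator does not raise it. Only terms with $\ell$ factors of $H$ on each side contribute to $F\rho_{2\ell}F$, so

$$F\rho_{2\ell}F=|\psi\rangle\langle\psi|/\ell!^2.\tag{S6}$$

Set $\tau=\min\{t_0,1/(8eC_1)\}$ and $t_i=i\tau/P$ for $0\le i\le P$, with $P\ge2\ell$. Lagrange interpolation writes the coefficient of $(t/\tau)^{2\ell}$ in a polynomial of degree $P$ as a combination of its values at the $t_i$. The weights obey

$$\sum_i|w_i|\le\sum_i\frac{(2P)^P}{i!\,(P-i)!}\le(4e)^P .$$

If every $\rho(t_i)$ has an approximation $\tilde\rho_i$ of bond dimension $\chi$, then

$$\Big\|\tau^{2\ell}\rho_{2\ell}-\sum_iw_i\tilde\rho_i\Big\|_F\le(4e)^P\varepsilon+2^{-P}.$$

Choose $P=O(\ell\ln\ell)$ and then $C'$ so that the right side is less than $\tau^{2\ell}\ell^{-C\ell}/\ell!^2$. The operator $\sum_iw_iF\tilde\rho_iF$ has rank at most $(P+1)f^2\chi$. By Eq. (S6) and the hypothesis, this rank is at least $\chi_*$. ∎

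*Square lattice.* Cut between rows 0 and 1, and start at $(0,0)$. Let $F$ place the excitation at $(2k+1,0)$. In each pair of columns $\{2i-1,2i\}$, $1\le i\le k$, require one phonon in row 0 and one in row 1. Allow no other phonons.

All these configurations have level at least $\ell=4k+1$. A shortest walk visits each column once, so the two phonons of a pair must occupy different columns. The walk is then unique. Labeling the columns of a pair by 1 and 2, the phonon part of $\psi$ is

$$J_0^{2k+1}g^{2k}\big(|12\rangle+|21\rangle\big)^{\otimes k}.$$

So $|\psi\rangle\langle\psi|$ has $4^k$ equal operator Schmidt values, each at least $e^{-O(k)}$. Lemma 2 applies with $f=1$ and $\chi_*=4^k$. We can take $k$ to be a small constant times $k_\varepsilon$, which gives $\chi\ge e^{ck_\varepsilon}$.

*Chain.* Cut between the two types of modes. Let the excitation move from 0 to $2k+1$, and require one phonon of each type in each pair of sites $\{2i-1,2i\}$. Two phonons on the same site can be emitted in either order, so the phonon part of $\psi$ is

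$$J_0^{2k+1}(g_1g_2)^k\big(2|11\rangle+|12\rangle+|21\rangle+2|22\rangle\big)^{\otimes k}.$$

Each factor has Schmidt values 3 and 1, and the same argument applies.

*Hadamard network.* Here $\|\mathsf s\|=\sqrt N$ and $\mathsf s_{0n}=1$. Start at site 0 and cut the given ordering in the middle. Let $k\ge4$ be a power of two with

$$\sqrt N\ge8\,k!^2(2k)^k.\tag{S7}$$

Choose disjoint sets $S_1,\dots,S_k$ of $S=N/2k$ sites each, avoiding site 0. Take $S_i$ on the left for $i\equiv0,1\pmod4$ and on the right otherwise. Let $F$ require one phonon in each $S_i$, none elsewhere, and the excitation in $S_k$.

Then $\ell=2k$ and $f\le N$. The shortest histories alternate hops and emissions, so

$$\psi=\Big(\frac{J_0g}{\sqrt N}\Big)^k\sum_\pi\sum_{n_i\in S_i}T_\pi(\mathbf n)\,|n_k\rangle|n_1,\dots,n_k\rangle,\qquad T_\pi=\prod_{i=1}^{k-1}\mathsf s_{n_{\pi(i)}n_{\pi(i+1)}},$$

where $\pi$ runs over the permutations with $\pi(k)=k$. Each permutation contributes a vector of norm $a=(J_0g)^k(2k)^{-k/2}$, so $\|\psi\|\le k!\,a$. Let $\phi$ be the normalized contribution of the identity, and put $\xi=\sqrt N/S=2k/\sqrt N$.

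For any other $\pi$, some edge $\{i,i+1\}$ of the identity path is absent from the path $\pi$. Fix all variables except $n_i$ and $n_{i+1}$. Then $T_{\rm id}T_\pi$ is $\mathsf s_{n_in_{i+1}}$ times a sign depending on $n_i$ and a sign depending on $n_{i+1}$. Its average has modulus at most $\|\mathsf s\|/S=\xi$. Using Eq. (S7),

$$\langle\phi|\psi\rangle\ge a(1-k!\,\xi)\ge a/2 .$$

The edges of the identity path that cross the cut are $\{1,2\},\{3,4\},\dots$. Up to signs on either side, the coefficient matrix of $\phi$ is a tensor product of $k/2$ submatrices of $\mathsf s/S$. The largest operator Schmidt value of $|\phi\rangle\langle\phi|$ is therefore at most $\xi^k$.

Let $X$ be the best approximation of $|\psi\rangle\langle\psi|$ with rank less than $\chi_*=N^{k-1}$. It is a truncated Schmidt decomposition, so $\|X\|_F\le k!^2a^2$. By Eq. (S7),

$$|\langle\phi|X|\phi\rangle|\le\sqrt{\chi_*}\,\|X\|_F\,\xi^k\le a^2/8 .$$

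Since $|\langle\phi|\psi\rangle|^2\ge a^2/4$, the distance from $X$ to $|\psi\rangle\langle\psi|$ is at least $a^2/8$, which is at least $\ell^{-C\ell}$ for a constant $C$. Lemma 2 gives $\chi\ge N^{k-4}$ for large $N$. Because $N\ge1/\varepsilon$, both Eq. (S7) and the condition of Lemma 2 allow $k=\Theta(k_\varepsilon)$. ∎

### Stochastic factorization for arbitrary networks

We prove Theorem 4. The bath correlation function of each site is

$$C(s)=\sum_qg_q^2\left[(\bar n_q+1)e^{-i\omega_qs}+\bar n_qe^{i\omega_qs}\right]e^{-\gamma_qs},\qquad|C(s)|\le g^2e^{-\gamma s}\quad(s\ge0).$$

By Ref. [1], $\rho_e(t)$ equals the reduced state in independent unitary Gaussian baths with this correlation function. In the interaction picture, Wick's theorem gives the Feynman-Vernon formula $\rho_e(t)=\mathcal Te^\Phi\rho_e(0)$ [18], with

$$\Phi=-\sum_n\int_0^t\!ds\int_0^s\!du\,[P_n^+(s)-P_n^-(s)]\,[C(s-u)P_n^+(u)-C^*(s-u)P_n^-(u)].$$

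Here $\mathcal T$ denotes time ordering, and $\pm$ denote left and right multiplication.

*Lines.* A line $\xi=(u,s,\sigma)$ consists of two times $u<s$ and signs $\sigma\in\{\pm1\}^N$. With the unitary $Z=\sum_n\sigma_nP_n$ and $\zeta=C(s-u)e^{\gamma(s-u)}/g^2$, define

$$V_\xi=-\tfrac14[Z^+(s)-Z^-(s)]\,[\zeta Z^+(u)-\zeta^*Z^-(u)].$$

Then $\Phi=\int V_\xi\,d\Lambda(\xi)$, where $d\Lambda=4g^2e^{-\gamma(s-u)}du\,ds$ times the uniform distribution of $\sigma$. For any lines,

$$\|\mathcal T[V_{\xi_1}\cdots V_{\xi_k}e^\Phi]\rho_e(0)\|_1\le1.\tag{S8}$$

Indeed, this expression is obtained by interrupting the unitary system-bath evolution with maps that contract the trace norm.

Divide $[0,t]$ into $m=\lceil t/h\rceil$ cells of length at most $h=\gamma^{-1}\ln8$. The *group* $(j,l)$ contains the lines that start in cell $j$ and end in cell $j+l$. Its $\Lambda$-measure $w_{jl}$ satisfies

$$4w_{jl}\le4\lambda\ln8\cdot8^{1-l}\le\vartheta_l:=67\lambda\,8^{-l}.$$

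A *sample* of a group is $e^{w_{jl}}\prod_\xi V_\xi$, with the lines drawn from a Poisson process of intensity $\Lambda$ on that group. Under $\mathcal T$, its mean is $\exp\int V_\xi\,d\Lambda$, integrated over the group. One independent sample per group thus gives an unbiased estimate of $\rho_e(t)$.

Now fix the samples of a set $\mathcal A$ of groups with total measure $w$, and average over the others. The result is

$$Y_{\mathcal A}=\mathcal T\big[(\text{fixed samples})\,e^{-\Phi_{\mathcal A}}e^\Phi\big]\rho_e(0),$$

where $\Phi_{\mathcal A}$ is the part of $\Phi$ from these groups. Expanding $e^{-\Phi_{\mathcal A}}$ and using Eq. (S8) gives

$$\|Y_{\mathcal A}\|_1\le e^{2w}.\tag{S9}$$

*Labels.* Let $L=\lceil\log_2m\rceil$ and $d_l=\lceil10\cdot4^l(e^{\vartheta_l}-1)\rceil$. Introduce two kinds of labels:

- bits $x_i$, $2-L\le i\le m$, each alive in cells $i,\dots,i+L-1$;
- digits $y_{jl}\in\{1,\dots,d_l\}$, each alive in cells $j,\dots,j+l$.

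The *key* of group $(j,l)$ consists of $y_{jl}$ and the bits $x_{j+l-L+1},\dots,x_j$. It contains no bits if $l\ge L$. The whole key is alive in cells $j,\dots,j+l$.

Draw an independent sample for every group and every value of its key. An assignment $\alpha$ of all labels selects one sample per group, and hence an unbiased estimate $\hat\rho_\alpha$. Define $\hat\rho$ as the uniform average of $\hat\rho_\alpha$ over all assignments.

*Cost.* We have $d_l\le10\cdot4^le^{\vartheta_l}$, and $d_l=1$ once $2^l\ge1340\lambda$. The labels alive in one cell therefore take at most

$$\chi_t=2^L\prod_ld_l^{\,l+1}\le2m\,e^{O(1+\lambda)}$$

joint values. These values determine all operators inserted in that cell, once we assign each factor $e^{w_{jl}}$ to cell $j$.

So $\hat\rho$ can be computed cell by cell, storing one $N\times N$ matrix per joint value. At each cell we average over expired labels, copy over new ones, and apply the inserted operators in time order. Each joint value has $O(\lambda)$ insertions on average, each costing $O(N^3+Q)$. In total $O(m\chi_t)$ samples are drawn. This gives Eq. (11).

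*Second moment.* For two assignments $\alpha,\alpha'$, let $\mathcal A$ be the set of groups whose keys agree. Given the shared samples, $\hat\rho_\alpha$ and $\hat\rho_{\alpha'}$ are independent with common mean $Y_{\mathcal A}$. By Eq. (S9), both second moments in Theorem 4 are at most the average of $\exp(4\sum_{\mathcal A}w_{jl})$ over $\alpha,\alpha'$.

Let $I_{jl}$ indicate that the bits in the key of $(j,l)$ agree. Averaging over the digits bounds this exponential by

$$\prod_{j,l}\Big(1+I_{jl}\frac{e^{\vartheta_l}-1}{d_l}\Big)\le\exp\sum_jX_j,\qquad X_j=\frac1{10}\sum_l4^{-l}I_{jl}.$$

Condition on the bits of index at most $i$ in both assignments. These determine $X_1,\dots,X_i$. The key of $(i+k,l)$ still has $\min\{k,(L-l)_+\}$ free bits, so the conditional mean of $I_{i+k,l}$ is at most $2^{-k}+2^{l-L}$. Hence

$$\mathbb E\Big[\sum_{j\ge i}X_j\,\Big|\,\text{bits up to }i\Big]\le\frac1{10}\Big(\frac83+2m\,2^{-L}\Big)\le\frac7{15}.$$

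We finish with Khas'minskii's argument [19]. Use

$$\frac1{p!}\Big(\sum_jX_j\Big)^p\le\sum_{j_1\le\dots\le j_p}X_{j_1}\cdots X_{j_p}$$

and condition successively, starting from the last factor. The mean of the right side is at most $(7/15)^p$. Summing over $p$ gives $\mathbb E\exp\sum_jX_j\le15/8<2$. ∎
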